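# A short proof of the horseshoe theorem and the closing lemma for meromorphic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin and Nguyen Van Sang proved that a hyperbolic measure of a meromorphic map can be approximated by Bernoulli codings, and that it satisfies a closing lemma. We give a short proof of both theorems under the original hypotheses. The proof of the coding theorem uses no graph transforms, Pesin blocks, estimates on changes of chart, or Katok or Brin–Katok entropy formula. No result of Pesin theory and no shadowing theorem is quoted.

## 1. Introduction

### 1.1. The theorems

Let $X$ be a compact complex manifold of dimension $k$, with a Riemannian distance $d\le 1$. We set $d(x,\emptyset)=1$. Let $f$ be a dominant meromorphic self-map of $X$, with indeterminacy set $I$. Let $\mu$ be an ergodic invariant probability measure such that
$$\int\log d(x,I)\,d\mu>-\infty .$$
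Assume that its Lyapunov exponents satisfy
$$\chi_1\ge\dots\ge\chi_u>0>\chi_{u+1}\ge\dots\ge\chi_k\ge-\infty,\qquad 1\le u\le k-1,$$
and put $\chi=\min_i|\chi_i|$. Nothing is assumed about the critical set.

**Theorem A (Bernoulli approximation).** Let $a<h_\mu(f)$, $\rho>0$ and $\varphi_1,\dots,\varphi_{k_0}\in C^0(X,\mathbb R)$. There are $n\ge1$ and a continuous map
$$S_0:\{1,\dots,N\}^{\mathbb Z}\to X,\qquad N=\lceil e^{an}\rceil,$$
with image $\Lambda_0$, such that $\Lambda=\bigcup_{j=0}^{n-1}f^j(\Lambda_0)$ is a compact subset of $X\setminus I$ and the following hold.

1. $f^n\circ S_0=S_0\circ\sigma$, where $\sigma$ is the shift. The image $\nu_0$ under $S_0$ of the uniform Bernoulli measure is $f^n$-invariant, and $h_{\nu_0}(f^n)=\log N\ge an$.
2. $h_{\rm top}(f|_{\Lambda_0})\ge a$, where entropy is computed from subsets of $\Lambda_0$ separated under $f$.
3. $\Lambda$ lies in the $\rho$-neighbourhood of $\operatorname{supp}\mu$. The measure $\nu=\frac1n\sum_{j=0}^{n-1}f^j_*\nu_0$ is $f$-invariant and carried by $\Lambda$, and $|\int\varphi_i\,d\nu-\int\varphi_i\,d\mu|<\rho$ for all $i$.
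4. If $f$ is bimeromorphic and $\int\log d(x,I(f^{-1}))\,d\mu>-\infty$, then $S_0$ is a homeomorphism onto $\Lambda_0$.

Taking $a=h_\mu(f)-\rho$ gives Théorème 1 of [DN], with $N$ rounded up to an integer, together with the remark that follows it. We use the left shift. Reversing indices gives the right shift used there.

Let $\widehat X$ be the space of full orbits $\omega=(x_j)_{j\in\mathbb Z}$ in $X\setminus I$, with a distance $\widehat d$ inducing the product topology. Let $T$ be the shift on $\widehat X$, and let $\widehat\mu$ be the invariant lift of $\mu$, which is ergodic. We always write $x_j$ for the coordinates of $\omega$.

**Theorem B (closing lemma).** Let $0<\gamma<\chi$ and $\delta>0$. There is a compact set $\Lambda_\delta\subset\widehat X$ with $\widehat\mu(\Lambda_\delta)\ge1-\delta$ that has the following property. For every $\epsilon>0$ there is $\eta>0$ such that, whenever
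$$m\ge1,\qquad \omega,\,T^m\omega\in\Lambda_\delta,\qquad \widehat d(\omega,T^m\omega)<\eta,$$
there is a point $z$, whose orbit avoids $I$, satisfying:

1. $f^m(z)=z$;
2. $d(f^j(z),x_j)\le\epsilon\, e^{-\gamma\min(j,m-j)}$ for $0\le j\le m$;
3. $Df^m(z)$ has $u$ eigenvalues of modulus at least $e^{\gamma m}$ and $k-u$ of modulus at most $e^{-\gamma m}$.

### 1.2. Earlier work

For $C^{1+\alpha}$ diffeomorphisms these results are due to Katok [K] and Katok–Mendoza [KM]. Chung [C] treated non-invertible smooth maps, and Gelfert [G] treated maps with singularities when all exponents are positive. The meromorphic theorems are due to De Thélin and Nguyen Van Sang [DN]. They follow Katok and Mendoza, using forward and backward graph transforms.

The shortest earlier approach I know is that of Avila–Crovisier–Wilkinson [ACW, §8] for diffeomorphisms, adapted by Yang [Y] to non-invertible smooth maps. It replaces graph transforms by a shadowing lemma for sequences of maps. It still passes through Pesin blocks, a shadowing theorem for pseudo-orbits that jump within a block, and the selection of a separated set of returning points. These papers do not allow indeterminacy points.

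There is also the much longer theory of countable Markov codings [S, ALP], recently applied to meromorphic maps by Luo and Zhou [LZ]. It gives finer information. However, [ALP] and [LZ] also require the logarithm of the distance to the critical set to be integrable, which is not assumed here.

### 1.3. What is new

The contribution is the proof. Two devices remove most of the usual construction.

**An open condition replaces uniform estimates.** We join two affine charts by an edge if $f$, read in these charts, is close to a hyperbolic linear map. This is an open condition. By countability, *one* rational chart can therefore replace the chart of every point in some set $B$ of positive measure. Returns to $B$ give loops at this chart, and loops concatenate exactly. Theorem A then needs no Pesin block, no Lusin theorem and no estimate on jumps. The bound $\limsup_n\widehat\mu(B\cap T^{-n}B)\ge\widehat\mu(B)^2$ replaces the return-time lemma and the pigeonholing over return times and locations.

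**Equal itineraries replace metric separation.** We add the boundary of a fine partition to the singular set. Every chart then lies in one cell, so a shadowing orbit has *exactly* the itinerary of the orbit it shadows. The Shannon–McMillan–Breiman theorem suffices for counting. Disjointness, the entropy bounds and the approximation of $\mu$ all follow from this equality of itineraries. The same partition turns $f$ into a bounded holomorphic map on an open subset of $\mathbb C^k$.

The remaining ideas are known, and we prove what we need of them:

- Lyapunov norms and tempering come from Pesin [Pe] and Mañé [M]; see also [KM].
- Shadowing by a contraction in a sequence space is the classical Perron–Anosov method; see [Pi] and its use in [ACW, Y].
- Graphs whose vertices are countably many charts come from Sarig [S].
- Choosing balls with thin boundaries is a device found in Ledrappier–Strelcyn [LS].
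- Polynomial control of a meromorphic map near $I$ is as in Dinh–Dupont [DD].

### 1.4. Quoted results

Besides Birkhoff's and Lusin's theorems, we use three standard results.

**Entropy** (see [W]). Let $\xi$ be a finite partition, and put $\xi_n=\bigvee_{j=0}^{n-1}f^{-j}\xi$. Then $-\frac1n\log\mu(\xi_n(x))\to h_\mu(f,\xi)$ almost everywhere (Shannon–McMillan–Breiman). Also, $h_\mu(f,\xi)\to h_\mu(f)$ as $\operatorname{diam}\xi\to0$. This does not require continuity of $f$: for each finite partition $\alpha$ one has $h_\mu(f,\alpha)\le h_\mu(f,\xi)+H_\mu(\alpha\mid\xi)$, and the last term tends to $0$ by regularity of $\mu$.

**Oseledets' theorem for non-invertible matrices** [M, Th, FLQ]. Let $A$ be a measurable matrix cocycle over an invertible ergodic system $T$, with $\log^+\|A\|$ integrable and with exponents as in §1.1. Almost everywhere there is a measurable splitting $\mathbb C^k=E^u(\omega)\oplus E^s(\omega)$, with $\dim E^u=u$, such that
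$$AE^u(\omega)=E^u(T\omega),\qquad AE^s(\omega)\subset E^s(T\omega),$$
and
$$\limsup_{n\to\infty}\tfrac1n\log|A^ny|\le-\chi\quad(y\in E^s),\qquad \limsup_{n\to\infty}\tfrac1n\log|A^{-n}y|\le-\chi\quad(y\in E^u).$$
Here $A^n$ denotes the cocycle product, and inverses are taken along $E^u$.

**Łojasiewicz's inequality** [BM, Theorem 6.4]. Let $F,G\ge0$ be continuous subanalytic functions on a compact subanalytic set. If $G$ vanishes wherever $F$ does, then $F\ge cG^p$ for some $c,p>0$.

## 2. Cutting the manifold into cells

We write $|\cdot|$ for the Euclidean norm.

**Lemma 1.** Let $\tau>0$, and let $J\supset I$ be a closed set with $\log d(\cdot,J)\in L^1(\mu)$. There are finitely many disjoint open subsets of $X\setminus J$, called *cells*, of diameter less than $\tau$, whose union $W$ has full measure. Moreover, $W$ can be identified biholomorphically with a bounded open subset of $\mathbb C^k$ so that, with $V=W\cap f^{-1}(W)$:

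- **(a)** On each cell the identification is bi-Lipschitz, and $d(x,y)\le|x-y|$.
- **(b)** There is a function $M\ge1$ on $V$, with $\log M\in L^1(\mu)$, such that the closed Euclidean ball of radius $1/M(x)$ about $x$ lies in $V$, and $\|Df\|,\|D^2f\|\le M(x)$ on this ball.

*Proof.* First we show that there are $0<c\le1$ and $p\ge1$ such that
$$d(x,y)\ge c\,\big[d(x,I)\,d(f(x),f(y))\big]^p\qquad(x,y\notin I).\tag{1}$$
Let $\Gamma\subset X\times X$ be the graph of $f$, a compact analytic set. For $(x,x'),(y,y')\in\Gamma$, the product $d(x,I)\,d(x',y')$ vanishes whenever $d(x,y)$ does. Locally on $\Gamma\times\Gamma$, each of these three distances is comparable either to $1$ or to the corresponding Euclidean distance in a chart, which is subanalytic. Łojasiewicz's inequality and compactness give (1).

For any $o\in X$, Fubini's theorem gives
$$\int_0^1\!\!\int_X\big|\log|d(x,o)-t|\big|\,d\mu(x)\,dt\le2 .$$
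So the inner integral is finite for almost every radius $t$. Cover $X$ by finitely many open balls $O_i$, with centres $o_i$ and such radii $t_i<\tau/2$, each having its closure in a holomorphic chart. Define the cells by
$$P_i=O_i\setminus\big(J\cup\overline{O_1}\cup\dots\cup\overline{O_{i-1}}\big).$$
The complement of $W=\bigcup P_i$ lies in $J\cup\bigcup\partial O_i$. Hence
$$\Delta_W(x):=d(x,X\setminus W)\ge\min\Big(d(x,J),\ \min_i|d(x,o_i)-t_i|\Big).$$
Thus $\log\Delta_W\in L^1(\mu)$, and the open sets $W$ and $V$ have full measure.

If $x\in V$ and $y\notin V$, then either $y\notin W$, or $y\in W$ and $f(y)\notin W$. Using (1) in the second case, we obtain
$$\Delta_V(x):=d(x,X\setminus V)\ge c\,\big[\Delta_W(x)\,\Delta_W(f(x))\big]^p .$$
By invariance of $\mu$, $\log\Delta_V\in L^1(\mu)$.

Embed each $\overline{P_i}$ in $\mathbb C^k$ by its chart. Dilate the chart so that $d(x,y)\le|x-y|$ on $\overline{P_i}$, and translate the images to make them disjoint. This gives (a).

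The boundary of $V\cap P_i$ is disjoint from $V$. So for $x\in V\cap P_i$, the open Euclidean ball of radius $\Delta_V(x)$ about $x$ lies in $V\cap P_i$. Since $f:V\to W\subset\mathbb C^k$ is holomorphic and bounded, Cauchy's inequalities give (b), with $M$ a large constant times $\Delta_V^{-2}$. ∎

From now on we work in these coordinates. By (a), they do not change the Lyapunov exponents.

## 3. Boxes and paths

Fix $0<\gamma<\chi$ and put $\theta=e^{-\gamma}$. For $v=(v^u,v^s)\in\mathbb C^u\times\mathbb C^{k-u}$, let $\|v\|=\max(|v^u|,|v^s|)$. Let $\mathbb D$ be the closed unit ball of this norm.

A *box* is an invertible complex affine map $\psi$ of $\mathbb C^k$ with $\psi(\mathbb D)\subset V$. Since $\psi(\mathbb D)$ is connected, **it lies in a single cell**.

For two boxes, write $\psi\to\psi'$ if
$$\psi'^{-1}\circ f\circ\psi=L+r\quad\text{on }\mathbb D,$$
where $L=L^u\oplus L^s$ is linear and block diagonal, $L^u$ is invertible, and
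$$\max\big(\|(L^u)^{-1}\|,\|L^s\|\big)+\|r(0)\|+\max_{\mathbb D}\|Dr\|<\theta.\tag{2}$$
Boxes form an open set of affine maps, and for fixed $L$ the left side of (2) is continuous in $(\psi,\psi')$. Therefore **$\psi\to\psi'$ is an open condition on the pair $(\psi,\psi')$.**

A *path* is a sequence of boxes with $\psi_j\to\psi_{j+1}$. An orbit $(z_j)$ *follows* the path if $z_j\in\psi_j(\mathbb D)$ for every $j$.

**Lemma 2.**

- **(a)** Every path indexed by $\mathbb Z$ is followed by exactly one full orbit.
- **(b)** If two orbit segments $(z_j)$ and $(z'_j)$ follow a path $\psi_0\to\dots\to\psi_m$, then
$$\|\psi_j^{-1}z_j-\psi_j^{-1}z_j'\|\le2\theta^{\min(j,m-j)}\qquad(0\le j\le m).$$

*Proof.* In the coordinates $v_j=\psi_j^{-1}z_j$, the orbit equations are $v_{j+1}=L_jv_j+r_j(v_j)$. Solving their first component for $v_j^u$ puts them in the equivalent form $v=\Phi(v)$, where
$$\Phi(v)_j=\Big((L_j^u)^{-1}\big(v_{j+1}^u-r_j^u(v_j)\big),\ \ L_{j-1}^sv_{j-1}^s+r_{j-1}^s(v_{j-1})\Big).$$
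By (2) and the mean value inequality, $\Phi$ maps $\mathbb D^{\mathbb Z}$ into itself, and
$$\|\Phi(v)_j-\Phi(v')_j\|\le\theta\max_{|i-j|\le1}\|v_i-v_i'\|.\tag{3}$$
So $\Phi$ is a contraction for the supremum distance, which proves (a).

For (b), put $e_j=\|v_j-v'_j\|\le2$. For $0<j<m$, (3) gives $e_j\le\theta\max(e_{j-1},e_j,e_{j+1})$. By induction on $l$, we get $e_j\le2\theta^l$ whenever $l\le j\le m-l$. ∎

## 4. Almost every orbit gives a path

**Lemma 3.** There is a $T$-invariant Borel set $\Omega\subset\widehat X$ of full measure, consisting of orbits in $V\cap\operatorname{supp}\mu$, and there are invertible matrices $Q(\omega)$, measurable in $\omega\in\Omega$, with $|Q(\omega)v|\le2\|v\|$ and the following property. For every sufficiently small $\varepsilon>0$, the maps
$$\psi_\omega(v)=x_0+\varepsilon\, Q(\omega)v$$
are boxes, and $\psi_\omega\to\psi_{T\omega}$ for all $\omega\in\Omega$.

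*Proof.* We discard invariant null sets as needed. Write $A(\omega)=Df(x_0)$ and $M(\omega)=M(x_0)$. Oseledets' theorem applies because $\|A\|\le M$. Choose $\beta>0$ with $\lambda:=\gamma+2\beta<\chi$.

*Step 1: norms.* Define Hermitian norms on the two subspaces by
$$|y|_\omega^2=\sum_{n\ge0}e^{2\lambda n}|A^ny|^2\quad\text{on }E^s(\omega),\qquad |y|_\omega^2=\sum_{n\ge0}e^{2\lambda n}|A^{-n}y|^2\quad\text{on }E^u(\omega).$$
For $y=y_u+y_s\in E^u\oplus E^s$, put $|y|_\omega=\max(|y_u|_\omega,|y_s|_\omega)$. Then $|y|\le2|y|_\omega$. Shifting the sums gives
$$|y_s|_\omega^2=|y_s|^2+e^{2\lambda}|Ay_s|_{T\omega}^2,\qquad |Ay_u|_{T\omega}^2=|Ay_u|^2+e^{2\lambda}|y_u|_\omega^2.\tag{4}$$
So in these norms $A$ contracts $E^s$, and expands $E^u$, by a factor of at least $e^\lambda$.

*Step 2: a slowly varying scale.* Let
$$K(\omega)=\max_{|y|=1}|y|_\omega\ge1,\qquad q(\omega)=M(\omega)K(T\omega).$$
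If $|y|=1$, then $|Ay|_{T\omega}\le q$. By (4), it follows that $|y_u|\le|y_u|_\omega\le q$, and then that
$$|y_s|_\omega\le|y_s|+e^\lambda q\le1+q+e^\lambda q .$$
Thus $K\le3e^\lambda q$, and hence $q\le3e^\lambda M\cdot(q\circ T)$.

The function $\log q-\log q\circ T$ therefore has integrable positive part. Its Birkhoff sums for $T$ and for $T^{-1}$ telescope. So $\frac1n\log q(T^n\omega)$ has limits almost everywhere, possibly infinite, as $n\to+\infty$ and as $n\to-\infty$. By invariance of $\widehat\mu$, these functions tend to $0$ in measure, so both limits are $0$. Consequently
$$R(\omega)=\sup_{n\in\mathbb Z}e^{-\beta|n|}q(T^n\omega)$$
is finite. It satisfies $R\ge q\ge M$ and $e^{-\beta}\le R(T\omega)/R(\omega)\le e^\beta$.

*Step 3: boxes.* By Gram–Schmidt, choose measurably a linear isometry $C(\omega)$ from $\|\cdot\|$ to $|\cdot|_\omega$ that sends the two coordinate factors to $E^u(\omega)$ and $E^s(\omega)$. Then
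$$|C(\omega)v|\le2\|v\|,\qquad\|C(\omega)^{-1}y\|\le K(\omega)|y|.$$
Set $Q=C/R$. For $\varepsilon\le\frac12$, the set $\psi_\omega(\mathbb D)$ lies within $2\varepsilon/R\le1/M$ of $x_0$, so $\psi_\omega$ is a box.

The map $g=\psi_{T\omega}^{-1}\circ f\circ\psi_\omega$ fixes $0$, and
$$Dg(v)=\frac{R(T\omega)}{R(\omega)}\;C(T\omega)^{-1}\,Df(\psi_\omega(v))\,C(\omega).$$
The matrix $L=Dg(0)$ is block diagonal, and (4) gives $\|(L^u)^{-1}\|,\|L^s\|\le e^{\beta-\lambda}=\theta e^{-\beta}$. For $v\in\mathbb D$, Lemma 1(b) gives
$$\|Dg(v)-L\|\le e^\beta\cdot K(T\omega)\cdot M(\omega)\frac{2\varepsilon}{R(\omega)}\cdot2\le4e^\beta\varepsilon .$$
So (2) holds as soon as $\theta e^{-\beta}+4e^\beta\varepsilon<\theta$. ∎

## 5. Proof of Theorem A

Take $J=I\cup I(f^{-1})$ under the hypotheses of item 4, and $J=I$ otherwise. Apply Lemma 1 with $\tau<\rho$ so small that:

- the partition $\xi$ into cells satisfies $h_\mu(f,\xi)>a$;
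- each $\varphi_i$ oscillates by less than $\rho/2$ on each cell.

Fix $a'$ with $a<a'<h_\mu(f,\xi)$, and fix boxes $\psi_\omega$ from Lemma 3.

**Step 1: one base box.** For each $\omega\in\Omega$, consider the boxes $\psi$ such that
$$\psi_{T^{-1}\omega}\to\psi\to\psi_{T\omega}\qquad\text{and}\qquad x_0\in\operatorname{int}\psi(\mathbb D).\tag{5}$$
They form an open set containing $\psi_\omega$. This set therefore contains a box with coefficients in $\mathbb Q+i\mathbb Q$. There are only countably many such boxes, so one of them, $\psi_*$, satisfies (5) for all $\omega$ in a set $B$ of measure $b>0$.

For $n\ge2$, every $\omega\in B\cap T^{-n}B$ now gives a loop of length $n$:
$$\psi_*\to\psi_{T\omega}\to\dots\to\psi_{T^{n-1}\omega}\to\psi_* .\tag{6}$$
Number its boxes from $0$. The $j$-th box contains $x_j$, so it lies in the cell of $x_j$.

**Step 2: many loops.** Let $G_n$ be the set of $\omega\in\Omega$ such that
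$$\mu(\xi_n(x_0))\le e^{-a'n}\qquad\text{and}\qquad\Big|\frac1n\sum_{j=0}^{n-1}\varphi_i(x_j)-\int\varphi_i\,d\mu\Big|<\frac\rho2\quad\text{for all }i.$$
By the theorems of Shannon–McMillan–Breiman and Birkhoff, $\widehat\mu(G_n)\to1$. By ergodicity, the Cesàro means of $\widehat\mu(B\cap T^{-n}B)$ tend to $b^2$. Hence there are arbitrarily large $n$ with
$$\widehat\mu(B\cap T^{-n}B\cap G_n)\ge b^2/2 .$$
Fix such an $n\ge2$ with $\frac12b^2e^{a'n}\ge e^{an}$. The zeroth coordinates of the orbits in this set must meet at least $e^{an}$ atoms of $\xi_n$. So the set contains $N=\lceil e^{an}\rceil$ orbits $\omega^1,\dots,\omega^N$ whose zeroth coordinates $x^1,\dots,x^N$ lie in distinct atoms of $\xi_n$.

**Step 3: the coding.** Given $w\in\{1,\dots,N\}^{\mathbb Z}$, form a path by placing the loop (6) of $\omega^{w_l}$ on the time interval $[ln,(l+1)n]$, for every $l\in\mathbb Z$. Let $(z_j)$ be the unique orbit following this path, and define $S_0(w)=z_0$.

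Uniqueness gives $f^n\circ S_0=S_0\circ\sigma$. If $w$ and $w'$ agree on $[-l,l]$, Lemma 2(b) gives
$$\|\psi_*^{-1}S_0(w)-\psi_*^{-1}S_0(w')\|\le2\theta^{nl},$$
so $S_0$ is continuous. All these orbits stay in $V$, where $f$ is continuous. Thus $\Lambda$ is a compact invariant subset of $V$, the measure $\nu_0$ is $f^n$-invariant, and $\nu$ is $f$-invariant and carried by $\Lambda$.

By the last sentence of Step 1,
$$f^j(S_0(w))\ \text{ and }\ f^j(x^{w_0})\ \text{ lie in the same cell for }0\le j<n.\tag{7}$$
In particular, the point $S_0(w)$ determines $w_0$.

**Step 4: the four conclusions.**

1. By (7), $S_0^{-1}\xi_n$ is the partition according to the symbol $w_0$. Hence $h_{\nu_0}(f^n)\ge h_{\nu_0}(f^n,\xi_n)=\log N$. The reverse inequality holds because $(f^n,\nu_0)$ is a factor of the Bernoulli shift.

2. The $N$ compact sets $S_0(\{w:w_0=i\})$ are disjoint, so their mutual distances exceed some $\alpha>0$. Choosing one $w$ for each word $(w_0,\dots,w_{l-1})$ gives $N^l$ points of $\Lambda_0$ that are $(nl,\alpha)$-separated under $f$. Thus $h_{\rm top}(f|_{\Lambda_0})\ge\frac1n\log N\ge a$.

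3. The points $f^j(x^{w_0})$ lie in $\operatorname{supp}\mu$. By (7), $\Lambda$ therefore lies within $\tau<\rho$ of $\operatorname{supp}\mu$. By (7) and the definition of $G_n$, every $z\in\Lambda_0$ satisfies
$$\Big|\frac1n\sum_{j=0}^{n-1}\varphi_i(f^j(z))-\int\varphi_i\,d\mu\Big|<\rho .$$
Integrating against $\nu_0$ gives the estimate for $\nu$.

4. In this case $V$ avoids $I$ and $f(V)$ avoids $I(f^{-1})$, so $f$ is injective on $V$. Hence $S_0(w)$ determines the full orbit $(z_j)$. Each point $z_{ln}=S_0(\sigma^lw)$ determines $w_l$. So $S_0$ is a continuous injection of a compact space, and is therefore a homeomorphism onto its image. ∎

## 6. Proof of Theorem B

Apply Lemma 1 with $J=I$ and any $\tau$, and then Lemma 3 with the given $\gamma$. By Lusin's theorem, there is a compact set $\Lambda_\delta\subset\Omega$ of measure at least $1-\delta$ on which $Q$ and $Q\circ T^{-1}$ are continuous. This set does not depend on $\varepsilon$. Given $\epsilon>0$, choose $\varepsilon\le\epsilon/4$ small enough for Lemma 3.

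**The periodic point.** Consider the pairs $(\omega,\omega')\in\Lambda_\delta\times\Lambda_\delta$ such that
$$\psi_{T^{-1}\omega'}\to\psi_\omega\qquad\text{and}\qquad x_0'\in\operatorname{int}\psi_\omega(\mathbb D).$$
They form an open set containing the diagonal. By compactness, this set contains all pairs at distance less than some $\eta>0$.

Taking $\omega'=T^m\omega$, we obtain a loop
$$\psi_\omega\to\psi_{T\omega}\to\dots\to\psi_{T^{m-1}\omega}\to\psi_\omega,$$
which is followed by $x_0,\dots,x_m$. Repeat this loop periodically. The orbit $(z_j)$ following the resulting path is $m$-periodic, by uniqueness in Lemma 2(a). Put $z=z_0$. Lemma 1(a), Lemma 2(b) and the bound on $Q$ give
$$d(z_j,x_j)\le|z_j-x_j|\le2\varepsilon\cdot2\theta^{\min(j,m-j)}\qquad(0\le j\le m).$$
This proves items 1 and 2.

**Hyperbolicity.** Along an edge, let $y'=(L+Dr(v))y$ with $v\in\mathbb D$. Inequality (2) gives
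$$|y'^s|\le\theta\|y\|,\qquad|y^u|\le\theta\max(|y'^u|,\|y\|).$$
For the cone $\mathcal C=\{y:|y^s|\le|y^u|\}$, it follows that
$$\begin{aligned}
y\in\mathcal C&\ \Longrightarrow\ y'\in\mathcal C\ \text{ and }\ \|y'\|\ge\theta^{-1}\|y\|,\\
y'\notin\mathcal C&\ \Longrightarrow\ y\notin\mathcal C\ \text{ and }\ \|y'\|\le\theta\|y\|.
\end{aligned}\tag{8}$$

The matrix $Df^m(z)$ is conjugate to the product of the $m$ matrices $L_j+Dr_j(v_j)$ around the loop. Let $y$ be an eigenvector of this product, with eigenvalue $\zeta\ne0$. If $y\in\mathcal C$, the first line of (8) gives $|\zeta|\ge\theta^{-m}$. Otherwise $\zeta y\notin\mathcal C$, and the second line gives $|\zeta|\le\theta^m$.

The same argument applies to the product of the matrices $L_j+t\,Dr_j(v_j)$, for every $t\in[0,1]$. No eigenvalue crosses the unit circle as $t$ varies. The number of eigenvalues outside the circle is therefore the same at $t=1$ as at $t=0$, where it is $u$. This proves item 3. ∎

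**Remark.** Applied to the loops (6), the implications (8) are the usual cone conditions for $f^n$ on $\Lambda_0$, in the single chart $\psi_*$. So in the situation of item 4 of Theorem A, the set $\Lambda$ is a uniformly hyperbolic horseshoe.
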